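\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PTIME}{\textbf{P}}
\newcommand{\NP}{\textbf{NP}}

\title{On the Complexity of the Polytope Escape Problem for\\
Linear Systems with Inputs and Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
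\maketitle

\begin{abstract}
The Polytope Escape Problem asks whether some solution of
$\dot x=Ax+a$ stays forever in a given convex polytope $\PP$, which need be
neither closed nor bounded. Ouaknine, Sousa-Pinto, and Worrell placed it in
$\exists\R$. We show that it is \PTIME-complete, and we determine its complexity
for the much larger class of systems
\[
\dot x(t)=\sum_{j=0}^{r}\bigl(A_jx(t-jh)+B_ju(t-jh)\bigr)+a ,
\]
with delays and with inputs $u(t)$ ranging over a polytope $\UU\subseteq\R^k$.
An instance of length $L$ can be decided in time $L^{O(k+1)}$, whatever the
dimension of the state and the number of delays. Under the Exponential Time
Hypothesis the exponent cannot be lowered to $o(k)$. For unrestricted $k$ the
problem is \NP-complete, but it is in \PTIME{} if $\PP$ is closed and $\UU$ is
compact. The proofs use Laplace transforms, linear programming over ordered
function fields, and a transcendence measure for the exponential function.
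\end{abstract}

\section{Introduction}

The simplest continuous dynamical systems are those governed by an affine
differential equation $\dot x=Ax+a$ in $\R^d$. Models of controlled physical
processes usually have two further features. They are driven by inputs, chosen
by a controller or by the environment, and they react with a delay. Inputs make
the evolution nondeterministic. Delays make the state space
infinite-dimensional and the spectrum, in general, infinite and transcendental.

A basic liveness question is whether every trajectory must eventually leave a
given region. For the equation $\dot x=Ax+a$ and a convex polytope, this is the
\emph{Polytope Escape Problem} of Ouaknine, Sousa-Pinto, and
Worrell~\cite{OSW}. They reduced it to linear programming with real algebraic
coefficients, and so to the existential theory of the reals. The coefficients
may generate a number field of exponential degree, which is why their reduction
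does not yield a polynomial-time algorithm. D'Costa, Lefaucheux, Ouaknine, and
Worrell~\cite{DLOW} later gave such an algorithm for compact polytopes. As far as
we know, $\exists\R$ has remained the best published bound for general
polytopes, and no decision procedure has been given for systems with delays.

In this paper we consider systems
\begin{equation}\label{eq:system}
\dot x(t)=\sum_{j=0}^{r}\bigl(A_jx(t-jh)+B_ju(t-jh)\bigr)+a,
\qquad u(t)\in\UU\subseteq\R^k ,
\end{equation}
with rational data, and ask whether some initial history and some input keep
$x$ in a polytope $\PP$ forever. Our main result, Theorem~\ref{thm:main}, decides
instances of length $L$ in time $L^{O(k+1)}$. Thus the problem of~\cite{OSW},
which is the case $k=r=0$, is in \PTIME, and it stays in \PTIME{} when delays and
any fixed number of inputs are added. If $\PP$ is closed and $\UU$ is compact,
the time is polynomial for arbitrarily many inputs. In general the problem is
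\NP-complete, and under the Exponential Time Hypothesis the exponent $O(k+1)$ is
optimal up to a constant factor.

The upper bounds have two main ingredients. Theorem~\ref{thm:structure} says
that a solvable system of linear differential-difference inequalities with
constant coefficients has a solution $\sum_le^{\mu_lt}p_l(t)$, with real $\mu_l$
and polynomial $p_l$, and that this solution can be built one exponent at a time.
No growth or smoothness is assumed of the solution that we start from.
Theorem~\ref{thm:taylor} says that, in all the resulting sign conditions, the
function $e^\lambda$ can be replaced by a Taylor polynomial of polynomial degree
(or by its reciprocal, for $\lambda<0$). Some Diophantine information is needed
here: the equation $\dot x(t)=-c\,x(t-1)$ has a positive solution precisely when
$c\le 1/e$~\cite{GL}.

The closest earlier work concerns discrete time. Termination of affine loops was
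shown decidable by Tiwari~\cite{Tiw} and Braverman~\cite{Bra}. Karimov, Ouaknine,
and Worrell~\cite{KOW} recently proved that a non-terminating linear constraint
loop over the reals has an exponential-polynomial run, and deduced decidability.
They make as many constraints as possible slack at the top growth rate and show
that the remaining slacks are summable; our proof of
Theorem~\ref{thm:structure} has the same outline. Their induction on the state
dimension is not available for delay equations, and we use Laplace transforms
instead. Zhao, Zhao, and Gan~\cite{ZZG} show that termination of these loops is
\textbf{coNP}-complete, and report independent upper bounds by Wang and Tan.
The use of Laplace transforms and Landau's theorem to produce real characteristic
roots comes from the oscillation theory of delay \emph{equations}~\cite{AG,GL}.
Working with one root at a time, rather than in a splitting field, is also a
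theme of D'Costa's work on eventual nonnegativity of matrices~\cite{DC}. Finally,
sign conditions on polynomials in $\lambda$ and $e^\lambda$ are known to be
decidable~\cite{AMW,BJS}; we need, and prove, polynomial bounds.

\section{Mathematical Background}

\subsection{Exponential Polynomials}\label{sec:exp}

Let $\EE$ be the ring of finite sums $f(\lambda)=\sum_\tau p_\tau(\lambda)e^{\tau\lambda}$,
with $\tau\in\R$ and $p_\tau\in\R[\lambda]$. This representation is unique. A
non-zero $f$ has finitely many real zeros. It solves a monic linear differential
equation of order $\sum_\tau(1+\deg p_\tau)$, so the order of each of its zeros is
less than this number.

To $f$ we associate the operator
$f(\partial)w=\sum_\tau p_\tau(d/dt)\,w(\cdot+\tau)$, acting on distributions on
$\R$. Products correspond to compositions, and
$f(\partial)e^{\lambda t}=f(\lambda)e^{\lambda t}$.

\subsection{Linear Inequalities over Ordered Fields}\label{sec:lp}

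We write $R_J$ for the submatrix of $R$ formed by the rows in $J$, and read
vector inequalities entrywise. The following facts (see~\cite{Sch}) hold over every
ordered field.
\begin{itemize}
\item \emph{Duality.} A feasible and bounded linear program attains its optimum,
and so does its dual, with the same value.
\item \emph{Stiemke's Lemma.} Either $Rv\ge0$ and $Rv\ne0$ for some $v$, or
$q^TR=0$ for some $q>0$.
\item \emph{Basic solutions.} A feasible system $Rv\ge b$ has a solution obtained
by solving a nonsingular square subsystem with equality and setting the other
variables to zero.
\end{itemize}
We also use the standard fact that the set of sign patterns of the vectors $Rv$
depends only on the signs of the minors of $R$~\cite{OM}.

Besides $\R$, we use the field $\MM_\mu$ of germs of real meromorphic functions at
$\mu\in\R$, ordered by the sign just to the right of $\mu$. We also use the
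fraction field of $\EE$, ordered by the sign near $+\infty$, near $-\infty$, or on
one side of a real point. Finitely many equations and inequalities that hold in
one of these fields also hold at all real $\lambda$ close enough to the point in
question, on the appropriate side.

\subsection{Laplace Transforms}

Let $y\ge0$ be locally integrable on $\R$ and zero on $(-\infty,0)$. For real
$\lambda$ put $\hat y(\lambda)=\int e^{-\lambda t}y(t)\,dt\in[0,\infty]$. This
function is nonincreasing, and continuous from the right by monotone convergence.
The transform $\hat g$ of a compactly supported distribution $g$ is entire, with
$|\hat g(\lambda)|\le Ce^{C|\lambda|}$ for some $C$.

Part (b) of the next lemma is a version, for several functions, of Landau's
theorem that $\hat y$ is singular at its abscissa of convergence.

\begin{lemma}\label{lem:laplace}
Let $y_1,\dots,y_m$ be nonnegative functions as above, let $q_1,\dots,q_m\in\EE$,
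and suppose that $g=\sum_iq_i(\partial)y_i$ has compact support.
\begin{enumerate}
\item[(a)] If all $q_i$ are positive near $+\infty$, then all $\hat y_i(\lambda)$
are finite for large $\lambda$.
\item[(b)] If all $q_i$ are positive on some interval $(\mu-\varepsilon,\mu)$ and
all $\hat y_i(\mu)$ are finite, then all $\hat y_i(\lambda)$ are finite for some
$\lambda<\mu$.
\item[(c)] If all $q_i$ are positive near $-\infty$ and all $\hat y_i$ are finite
everywhere, then every $y_i$ has compact support.
\end{enumerate}
\end{lemma}

\begin{proof}
On any open half-line where all the $\hat y_i$ are finite, we have
\begin{equation}\label{eq:relation}
\sum_iq_i(\lambda)\hat y_i(\lambda)=\hat g(\lambda).
\end{equation}

(a) Let $M$ exceed the degrees of all polynomials occurring in the $q_i$, and put
$\varphi(t)=e^{\gamma t}\max(t,0)^M$ with $\gamma$ large. Fix $i$ and write
$q_i=\sum_lp_l(\lambda)e^{-\tau_l\lambda}$, with $\tau_0<\tau_1<\cdots$. The leading
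coefficient of $p_0$ is positive. So for large $\gamma$ the polynomial
$p_0(\gamma+X)$ has nonnegative coefficients, and its constant term is at least
some $c>0$ independent of $\gamma$. The term $l=0$ of $q_i(\partial)\varphi$ is
therefore at least $c\,\varphi(t-\tau_0)$. A term with $l\ge1$ vanishes unless
$t-\tau_0\ge\tau_1-\tau_0$. Its absolute value is therefore at most
$C\gamma^Me^{-\gamma(\tau_1-\tau_0)}\varphi(t-\tau_0)$, with $C$ independent of
$\gamma$ and $t$. Hence, for large $\gamma$,
\[
(q_i(\partial)\varphi)(t)\ge\tfrac c2\,\varphi(t-\tau_0)\qquad(t\in\R).
\]
Fix a $\gamma$ that works for all $i$. All supports are bounded on the left, so we
may convolve with $\varphi$:
\[
\sum_i(q_i(\partial)\varphi)*y_i=\varphi*g=O(e^{(\gamma+1)t})\qquad(t\to\infty).
\]
The $i$th summand is at least $\frac c2\int_0^{t-\tau_0-1}y_i\ge0$. It follows that
$\int_0^ty_i=O(e^{(\gamma+1)t})$, and so $\hat y_i(\gamma+2)<\infty$.

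(b) Write $q_i(\mu-s)=s^{\nu_i}f_i(s)$, with $f_i$ entire and $f_i(0)>0$, and put
$Y_i(s)=\hat y_i(\mu-s)$. For $s<0$ the $Y_i$ are bounded and
\begin{equation}\label{eq:local}
\sum_is^{\nu_i}f_i(s)Y_i(s)=\hat g(\mu-s).
\end{equation}
Let $c_{i,j}=\int\frac{t^j}{j!}e^{-\mu t}y_i(t)\,dt$ for $j\ge0$, and $c_{i,j}=0$
for $j<0$. Whenever $c_{i,0},\dots,c_{i,j-1}$ are finite, define $\rho_{i,j}(s)$
for $s<0$ by
\[
Y_i(s)=\sum_{l<j}c_{i,l}s^l+s^j\rho_{i,j}(s).
\]
The integral form of Taylor's remainder for $e^{st}$ and monotone convergence show
that $\rho_{i,j}(s)$ is nonnegative and tends to $c_{i,j}\in[0,\infty]$ as
$s\uparrow0$. Moreover $s\rho_{i,j}(s)\to0$. This is clear for $j=0$, and for
$j\ge1$ we have $s\rho_{i,j}=\rho_{i,j-1}-c_{i,j-1}$.

We show by induction on $n\ge0$ that $S_n=\sum_ic_{i,n-\nu_i}$ is finite. If
$S_0,\dots,S_{n-1}$ are finite, then \eqref{eq:local} gives
\[
s^n\sum_{i\,:\,\nu_i\le n}f_i(s)\rho_{i,n-\nu_i}(s)=b(s)+O(s^{n+1})
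\qquad(s\uparrow0)
\]
for some entire function $b$. The left side is $o(s^{n-1})$, so $b(s)=O(s^n)$.
Hence the sum on the left is bounded. Its terms are nonnegative near $0$, and
$f_i(0)>0$, so $S_n$ is finite.

Each $Y_i$ now has the asymptotic expansion $\sum_jc_{i,j}s^j$. Compare the
coefficients of $s^n$ in \eqref{eq:local}, using $f_i(0)>0$ and $c_{i,j}\ge0$.
We obtain $S_n\le C^{n+1}+\sum_{j=1}^nC^jS_{n-j}$ for some $C$ independent of $n$,
whence $S_n\le(3C)^{n+1}$ by induction. Thus
$\hat y_i(\mu-s)=\sum_jc_{i,j}s^j<\infty$ for $0<s<1/(3C)$.

(c) For some $C$ and all sufficiently negative $\lambda$ we have
$q_i(\lambda)\ge e^{-C|\lambda|}$ and $|\hat g(\lambda)|\le e^{C|\lambda|}$. By
\eqref{eq:relation}, $\hat y_i(\lambda)\le e^{2C|\lambda|}$. Letting
$\lambda\to-\infty$ shows that $y_i=0$ almost everywhere on $(2C,\infty)$.
\end{proof}

\subsection{Computation with Algebraic Numbers}\label{sec:alg}

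An integer polynomial has \emph{size} at most $S$ if its degree in each variable
is at most $S$ and its coefficients are at most $2^S$ in absolute value. The size
of an algebraic number is that of its minimal polynomial over $\Z$.

We use the following standard facts about polynomials in at most two
variables~\cite{BPR}. Factors of a polynomial of size $S$ have size polynomial in
$S$. Determinants of polynomial matrices can be computed in polynomial time. The
real roots of a univariate polynomial can be computed and compared in polynomial
time. Algebraic numbers of size $S$ have modulus at most $2^{\poly(S)}$, and
distinct ones are at least $2^{-\poly(S)}$ apart. Finally, if $F,G\in\Z[X,Y]$ are
non-zero and coprime, then resultants give identities
\begin{equation}\label{eq:res}
U_1F+V_1G=W_1(X)\ne0,\qquad U_2F+V_2G=W_2(Y)\ne0,
\end{equation}
between integer polynomials of size polynomial in the sizes of $F$ and $G$.

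We need two deeper results. The first is due to Adler and Beling~\cite{AB}; see
Beling~\cite{Bel} for the Turing model.

\begin{theorem}[Adler, Beling]\label{thm:ab}
Feasibility of a system of linear inequalities with coefficients in $\Q(\alpha)$,
given as rational polynomials in a real algebraic number $\alpha$, is decidable
in time polynomial in the length of the system and the size of $\alpha$.
\end{theorem}

The second follows from the explicit bound in~\cite[Theorem~1]{NW}, on setting the
parameter $E$ of that theorem to $e$.

\begin{theorem}[Nesterenko, Waldschmidt]\label{thm:nw}
There is an absolute constant $c$ with the following property. If $S\ge2$,
$0<\lambda\le S$, and $\alpha,\beta$ are non-zero algebraic numbers of size at
most $S$, then $|\lambda-\alpha|+|e^\lambda-\beta|\ge2^{-S^c}$.
\end{theorem}

\section{Signs of Exponential Polynomials}

Let $T_N(\lambda)=\sum_{j\le N}\lambda^j/j!$, and put
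\[
E_N(\lambda)=
\begin{cases}T_N(\lambda)&\text{if }\lambda\ge0,\\
1/T_N(-\lambda)&\text{if }\lambda\le0.\end{cases}
\]
The function $E_N$ approximates $e^\lambda$ only when $|\lambda|$ is small compared
with $N$, whereas a zero of $G(\lambda,e^\lambda)$ can be exponentially large in the
size of $G$. Nevertheless the graphs of the two functions pass through the same
sequence of sign conditions.

\begin{theorem}\label{thm:taylor}
There is a polynomial $N(S)$ such that, for every $S$ and for $N=N(S)$, there is an
increasing bijection $\theta:\R\to\R$ satisfying
\[
\sgn G(\lambda,e^\lambda)=\sgn G\bigl(\theta(\lambda),E_N(\theta(\lambda))\bigr)
\]
for all $\lambda\in\R$ and all $G\in\Z[X,Y]$ of size at most $S$.
\end{theorem}

\begin{proof}
We put $\theta(0)=0$. The substitution $G\mapsto Y^SG(-X,1/Y)$ reduces negative
$\lambda$ to positive $\lambda$, so we work on $(0,\infty)$. Below, $\poly$ stands
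for polynomials in $S$ that do not depend on $N$.

Let $\FF$ be the finite set of irreducible non-constant factors, other than $Y$, of
the non-zero polynomials of size at most $S$, taken up to sign. Write
$\delta F=F_X+YF_Y$, so that $(\delta F)(\lambda,e^\lambda)$ is the derivative of
$F(\lambda,e^\lambda)$. Each $F\in\FF$ is coprime to $\delta F$. Otherwise
$\delta F=cF$ for a constant $c$, by comparing degrees. Then $F(\lambda,e^\lambda)$
is a multiple of $e^{c\lambda}$ and $F$ is a monomial in $Y$, which is excluded.

For $s\in[0,1]$ put
\[
e_s(\lambda)=(1-s)e^\lambda+sT_N(\lambda),\qquad F_s(\lambda)=F(\lambda,e_s(\lambda)).
\]
We will show that, for a suitable $N$, all $s$, and all $F\in\FF$:
\begin{enumerate}
\item[(1)] the positive zeros of $F_s$ lie in a compact subset of $(0,\infty)$ that
does not depend on $s$;
\item[(2)] these zeros are simple, and none is a zero of $G_s$ for another $G\in\FF$.
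\end{enumerate}
This suffices. By the implicit function theorem, the positive zeros of
$\prod_FF_s$ are then given by continuous functions $z_1(s)<\dots<z_p(s)$. The sign
of each $F_s$ at each $z_j(s)$, and on each complementary interval, is independent
of $s$. So we may take for $\theta$ any increasing bijection of $(0,\infty)$ that
sends each $z_j(0)$ to $z_j(1)$.

\emph{Small $\lambda$.} By Section~\ref{sec:exp}, $F_0$ vanishes at $0$ to some
order $\nu<(S+1)^2$. Its $\nu$th derivative there is $(\delta^\nu F)(0,1)$, a
non-zero integer. If $N\ge(S+1)^2$, then every $F_s$ has the same leading Taylor
term as $F_0$, with coefficient at least $1/\nu!$ in absolute value. Also
$|F_s|\le2^{\poly}$ on the complex unit disc. Cauchy's estimates give
$\lambda_0=2^{-\poly}<1$ such that no $F_s$ has a zero in $(0,\lambda_0]$.

\emph{Large $\lambda$.} Each $F\in\FF$ is coprime to the other members of $\FF$, to
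$\delta F$, to $Y-X^{S+1}$, and to $F_X$ if $F_X\ne0$. By \eqref{eq:res} there is an
integer $j=\poly\ge2S+4$ such that $F$ shares no zero with any of these polynomials
in the region $|Y|>2^j$. We may also assume that the leading coefficient of $F$,
viewed as a polynomial in $X$, has no zero there. Put $\Lambda=j^2$. If $N\ge j$
and $\lambda\ge\Lambda$, then
\begin{equation}\label{eq:large}
e_s(\lambda)\ge(\lambda/j)^j\ge\lambda^{j/2}>\max(2^j,\lambda^{S+1}).
\end{equation}
So $F_s$ and $G_s$ have no common zero in $[\Lambda,\infty)$ for distinct
$F,G\in\FF$. Next,
\begin{equation}\label{eq:top}
F(X,Y)\ne0\quad\text{whenever $X$ is sufficiently large and $Y>X^{S+1}$,}
\end{equation}
because the term with the highest power of $Y$ dominates there. Together with
\eqref{eq:large} and the previous paragraph, this proves (1).

Now let $F_s(\lambda_1)=0$ with $\lambda_1\ge\Lambda$, and put $Y_1=e_s(\lambda_1)$.
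By the choice of $j$, the point $(\lambda_1,Y_1)$ lies on a real analytic branch
$X=\xi(Y)$ of the curve $F=0$, defined for all $Y>2^j$. None of $F_X$, $\delta F$,
and $Y-X^{S+1}$ vanishes on this branch. By \eqref{eq:large} we have
$Y>\xi(Y)^{S+1}$ at $Y_1$, and hence everywhere on the branch. So, by
\eqref{eq:top}, $\xi(Y)$ does not tend to $+\infty$. On the branch
$\delta F=F_X\cdot(1-Y\xi')$, so $1-Y\xi'$ has constant non-zero sign. The sign is
positive, since $\xi'>1/Y$ would force $\xi\to+\infty$. As $0<e_s'\le e_s$, we get
\[
F_s'(\lambda_1)=F_X(\lambda_1,Y_1)\bigl(1-e_s'(\lambda_1)\xi'(Y_1)\bigr)\ne0 .
\]
Thus (2) holds on $[\Lambda,\infty)$.

\emph{The range $\lambda_0\le\lambda\le\Lambda$.} Let $G$ be $\delta F$ or a member
of $\FF$ other than $F$. We claim that
\begin{equation}\label{eq:middle}
\max\bigl(|F(\lambda,e^\lambda)|,|G(\lambda,e^\lambda)|\bigr)\ge\eta
\end{equation}
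for some $\eta=2^{-\poly}$. If the maximum is less than $\eta$, then \eqref{eq:res}
bounds $|W_1(\lambda)|$ and $|W_2(e^\lambda)|$ by $2^{\poly}\eta$. If a non-zero
integer polynomial $W$ satisfies $|W(z)|<1$, then it has a root within
$|W(z)|^{1/\deg W}$ of $z$. So, for small $\eta$, there are algebraic numbers
$\alpha,\beta$ of polynomial size with
\[
|\lambda-\alpha|+|e^\lambda-\beta|\le2\,(2^{\poly}\eta)^{1/\poly}.
\]
For a suitable $\eta=2^{-\poly}$ the right side is less than $\lambda_0$, which
forces $\alpha\beta\ne0$, and it is also less than the bound in
Theorem~\ref{thm:nw}. This contradiction proves \eqref{eq:middle}.

On $[0,\Lambda]$, both $e_s$ and $e_s'$ differ from $e^\lambda$ by at most
$e^\Lambda\Lambda^N/N!$. So, if $N$ is a large enough polynomial in $S$, then
$|F_s-F_0|<\eta$ and $|F_s'-F_0'|<\eta$ on $[0,\Lambda]$ for all $F\in\FF$. Now
\eqref{eq:middle} gives (2) on $[\lambda_0,\Lambda]$.
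\end{proof}

\section{The Polytope Escape Problem}

As in~\cite{OSW}, a \emph{convex polytope} is the solution set of finitely many
strict or non-strict linear inequalities with rational coefficients. It may be
unbounded. We call it \emph{closed} if all the inequalities are non-strict, and
\emph{compact} if it is closed and bounded.

An instance of the Polytope Escape Problem consists of rational matrices
$A_0,\dots,A_r$ and $B_0,\dots,B_r$, a rational vector $a$, a rational number $h>0$,
and convex polytopes $\PP\subseteq\R^d$ and $\UU\subseteq\R^k$. Numbers are written
in binary and all the matrices are listed, so $d$, $k$, and $r$ are at most the
length $L$ of the instance. A \emph{trajectory} is a locally absolutely continuous
function $x:[0,\infty)\to\R^d$ that satisfies \eqref{eq:system} for almost all
$t\ge rh$, for some locally integrable $u:[0,\infty)\to\UU$. It is \emph{trapped} if
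$x(t)\in\PP$ for all $t\ge0$. The problem is to decide whether a trapped trajectory
exists.

This section proves our main result.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] The Polytope Escape Problem is decidable in deterministic time
$L^{O(k+1)}$. It is \PTIME-complete for each fixed $k\ge0$, with or without delays.
\item[(ii)] If $\PP$ is closed and $\UU$ is compact, it is decidable in time
$L^{O(1)}$, with exponent independent of $k$.
\item[(iii)] The unrestricted problem is in \NP.
\item[(iv)] The problem is \NP-hard and, under the Exponential Time Hypothesis,
cannot be decided in time $f(k)L^{o(k)}$ for any computable $f$. This holds for $r=0$
in each of the following cases:
\begin{enumerate}
\item[(a)] $\PP$ is closed and $\UU=\R^k$;
\item[(b)] $\PP$ is bounded and has one strict inequality, and $\UU=[-1,1]^k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

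By (iv), neither hypothesis in (ii) can be dropped unless $\PTIME=\NP$.

\subsection{Homogeneous Systems}

Write $[m]=\{1,\dots,m\}$. A \emph{homogeneous system} is a matrix
$R\in\EE^{m\times n}$ together with a set $I\subseteq[m]$ of \emph{strict} rows. A
\emph{solution} is a locally integrable function $w:[0,\infty)\to\R^n$, extended by
zero to $\R$, with the following property. On some half-line $(t_0,\infty)$ the
distribution $R(\partial)w$ is a locally integrable function, all its entries are
nonnegative almost everywhere, and its entries in $I$ are positive almost
everywhere.

Given an instance, rescale time so that $h=1$. We homogenise as in~\cite{OSW}, using
an extra scalar unknown $z$. Put $w=(z,x,u)$ and $n=1+d+k$. The entries of
$R(\partial)w$ are:
\begin{itemize}
\item the \emph{equation rows}, namely $\pm\dot z(t)$ and the entries of
\[
\pm\Bigl(\dot x(t+r)-\sum_{j}\bigl(A_jx(t+r-j)+B_ju(t+r-j)\bigr)-az(t)\Bigr);
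\]
\item a row $b^Tx-cz$ for each inequality $b^Tx\ge c$ or $b^Tx>c$ of $\PP$, and
similarly for $\UU$;
\item the row $z$.
\end{itemize}
The strict rows are the last one and those that come from strict inequalities. After
clearing denominators, each entry of $R$ has the form $G(\lambda,e^\lambda)$, where
$G\in\Z[X,Y]$ has degree at most $1$ in $X$ and at most $r$ in $Y$. We identify such
a function with the polynomial $G$.

\begin{lemma}\label{lem:hom}
If the instance has a trapped trajectory, then $(R,I)$ has a solution. If $(R,I)$
has a solution that is smooth on $(0,\infty)$, and whose strict rows are positive
at all large $t$, then the instance has a trapped trajectory.
\end{lemma}

\begin{proof}
For the first claim take $z=1$. For the second, note that $z$ is eventually a
positive constant. Divide by this constant and shift time.
\end{proof}

\subsection{Real Modes Suffice}

In this subsection $(R,I)$ is an arbitrary homogeneous system.

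\begin{definition}
A \emph{mode} of exponent $\mu\in\R$ is a function $e^{\mu t}p(t)$ with
$p\in\R[t]^n$. Its image under $R(\partial)$ has the form $e^{\mu t}\tilde p(t)$
with $\tilde p\in\R[t]^m$. For $J\subseteq[m]$, the mode is \emph{$J$-admissible} if,
for every $i\in J$, the polynomial $\tilde p_i$ is zero or has positive leading
coefficient. It then \emph{releases} the rows $i\in J$ with $\tilde p_i\ne0$. We
write $\Phi_\mu(J)$ for the set of rows in $J$ that no $J$-admissible mode of exponent
$\mu$ releases.
\end{definition}

Clearly $\Phi_\mu(J)\subseteq J$, and $J\subseteq J'$ implies
$\Phi_\mu(J)\subseteq\Phi_\mu(J')$. By adding modes we see that a single
$J$-admissible mode releases all of $J\setminus\Phi_\mu(J)$.

\begin{lemma}\label{lem:pole}
A row $i\in J$ lies outside $\Phi_\mu(J)$ if and only if there is $v\in\MM_\mu^n$
such that
\begin{equation}\label{eq:pole}
R_Jv\text{ is bounded below and }R_iv\to+\infty\quad\text{as }\lambda\downarrow\mu .
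\end{equation}
In that case $i$ is released by a mode with $\deg p\le\nu$, where $\nu$ is the largest
order of vanishing at $\mu$ of a minor of $R$ that is not identically zero.
\end{lemma}

\begin{proof}
If $v$ has principal part $\sum_jp_j(\lambda-\mu)^{-j-1}$, then
\[
\Res_\mu(e^{\lambda t}v)=e^{\mu t}\sum_jp_j\frac{t^j}{j!}.
\]
Every mode arises in this way. Writing the residue as a contour integral gives
$R(\partial)\Res_\mu(e^{\lambda t}v)=\Res_\mu(e^{\lambda t}Rv)$. So $\tilde p_j=0$
exactly when $R_jv$ is bounded near $\mu$, and $\tilde p_j$ has positive leading
coefficient exactly when $R_jv\to+\infty$ as $\lambda\downarrow\mu$. This proves
the equivalence.

Given \eqref{eq:pole}, multiply $v$ by a small positive real number. Then, in
$\MM_\mu$, we have $R_Jv\ge-\mathbf 1$ and $R_iv\ge\varepsilon/(\lambda-\mu)$ for
some real $\varepsilon>0$. A basic solution of these inequalities also satisfies
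\eqref{eq:pole}. By Cramer's rule its pole has order at most $\nu+1$.
\end{proof}

A \emph{chain} is a finite, possibly empty, sequence $\mu_1>\dots>\mu_s$ of real
numbers. Its \emph{outcome} is the set $\Phi_{\mu_s}\cdots\Phi_{\mu_1}([m])$. The
chain is \emph{successful} if its outcome contains no strict row. Inserting further
exponents into a chain can only shrink the outcome. Deleting the exponents that
release no row leaves a chain of length at most $m$ with the same outcome.

\begin{theorem}\label{thm:structure}
A homogeneous system has a solution if and only if it has a successful chain. In
that case it has a solution that is a sum of at most $m$ modes, and whose strict
rows are positive at all large $t$.
\end{theorem}

\begin{proof}
Let $\mu_1>\dots>\mu_s$ be successful, with $s\le m$. Put $J_0=[m]$ and
$J_l=\Phi_{\mu_l}(J_{l-1})$. Choose a $J_{l-1}$-admissible mode $w_l$ of exponent
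$\mu_l$ that releases $J_{l-1}\setminus J_l$, and let $w=\sum_lw_l$. A row in $J_s$
vanishes on every $w_l$. A row in $J_{l-1}\setminus J_l$ vanishes on
$w_1,\dots,w_{l-1}$. Its value on $w_l$ is eventually positive and dominates its
values on the later modes. So $w$ is a solution of the required kind.

Conversely, let $w$ be any solution. Write $R(\partial)w=y-g$, where $y\ge0$ is
locally integrable and zero on $(-\infty,0)$, and $g$ is a compactly supported
distribution. If $q\in\EE^J$ and $q^TR_J=0$, then
\begin{equation}\label{eq:null}
\sum_{i\in J}q_i(\partial)y_i=\sum_{i\in J}q_i(\partial)g_i ,
\end{equation}
and the right side has compact support.

For $\mu\in\R$, let $J(\mu)$ be the smallest outcome of a chain contained in
$[\mu,\infty)$. It exists because any two chains can be merged. The map
$\mu\mapsto J(\mu)$ is nondecreasing for inclusion, so it is a step function with
finitely many jumps. Moreover
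\begin{equation}\label{eq:step}
J(\mu)\subseteq\Phi_\mu(J(\lambda))\qquad\text{for }\mu<\lambda .
\end{equation}

Suppose that $J(\cdot)$ has the constant value $J$ on an open interval, and let
$\omega\in[-\infty,\infty]$ be an endpoint of that interval. By \eqref{eq:step},
$\Phi_\mu(J)=J$ throughout the interval. In particular there is no $\mu$ in the
interval and $v\in\R^n$ with $R_J(\mu)v\ge0$ and $R_J(\mu)v\ne0$. Order the fraction
field of $\EE$ by the sign near $\omega$ within the interval. Stiemke's Lemma gives,
after clearing denominators, a vector $q\in\EE^J$ with $q^TR_J=0$ whose entries are
all positive near $\omega$ within the interval. By \eqref{eq:null}, we may therefore
apply Lemma~\ref{lem:laplace} at $\omega$ to the functions $y_i$, $i\in J$.

Call $\mu$ \emph{good} if $\hat y_i(\mu)<\infty$ for all $i\in J(\mu)$. We claim
that every real number is good. All large numbers are good by
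Lemma~\ref{lem:laplace}(a). Suppose that the claim fails, and let $\mu$ be the
supremum of the numbers that are not good.

We first show that $\mu$ itself is good. Let $J$ be the value of $J(\cdot)$ just to
the right of $\mu$, so that $\hat y_J$ is finite on $(\mu,\infty)$. Let $i\in J(\mu)$.
Then $i\in\Phi_\mu(J)$ by \eqref{eq:step}. Consider the following linear program
over $\MM_\mu$:
\[
\text{maximise }R_iv\quad\text{subject to }R_Jv\ge-\mathbf 1 .
\]
The vector $v=0$ is feasible. By Lemma~\ref{lem:pole}, no feasible value of the
objective tends to $+\infty$ as $\lambda\downarrow\mu$. So the program is bounded, by
$1/(\lambda-\mu)$ for instance, and its optimum is a nonnegative germ without a pole.
By duality there is $\pi\ge0$ in $\MM_\mu^J$ such that $\pi^TR_J+R_i=0$ and
$\sum_j\pi_j$ equals the optimum. Hence no $\pi_j$ has a pole.

Add $1$ to the $i$th entry of $\pi$, and call the result $q$. Then $q^TR_J=0$, so $q$
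is an $\MM_\mu$-linear combination of left null vectors of $R_J$ with entries in
$\EE$. Taking transforms in \eqref{eq:null} for each of these, we find that
\[
\hat y_i(\lambda)\le q(\lambda)^T\hat y_J(\lambda)=q(\lambda)^T\hat g_J(\lambda)
\]
for $\lambda$ just to the right of $\mu$. The right side is bounded as
$\lambda\downarrow\mu$. So $\hat y_i(\mu)<\infty$, and $\mu$ is good.

The value of $J(\cdot)$ just to the left of $\mu$ is contained in $J(\mu)$. By
Lemma~\ref{lem:laplace}(b), all numbers slightly less than $\mu$ are therefore good
as well. This contradicts the choice of $\mu$ and proves the claim.

Finally, let $J$ be the value of $J(\cdot)$ near $-\infty$. By the claim, $\hat y_J$
is finite everywhere. By Lemma~\ref{lem:laplace}(c), $y_i$ has compact support for
every $i\in J$. So $J$, which is the outcome of a chain, contains no strict row.
\end{proof}

\subsection{Upper Bounds}

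We return to the system $(R,I)$ associated with an instance. By
Lemma~\ref{lem:hom} and Theorem~\ref{thm:structure}, we have to decide whether it has
a successful chain. The equation rows come in opposite pairs, so no chain releases
them. From now on, all sets $J$ contain these rows.

Write the equation rows that carry the sign $+$ as $(\Delta\;\;\Gamma)$, where the
square block $\Delta$ consists of the columns of $z$ and $x$. Put $\chi=\det\Delta$.
Up to a constant factor,
\[
\chi(\lambda)=\lambda\det\Bigl(\lambda e^{r\lambda}\,\mathrm{Id}-\sum_jA_je^{(r-j)\lambda}\Bigr),
\]
which is not identically zero. Define
\[
K=\begin{pmatrix}-\operatorname{adj}(\Delta)\,\Gamma\\ \chi\,\mathrm{Id}_k\end{pmatrix}.
\]
Let $\mathcal G$ consist of $\chi$ and those minors of the $m\times k$ matrix $RK$
that are not identically zero. It has at most $\binom{m+k}{k}=L^{O(k)}$ members,
each computable in polynomial time.

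\begin{lemma}\label{lem:constant}
On an interval containing no zero of any member of $\mathcal G$, the set
$\Phi_\mu(J)$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
Let $\mu$ lie in such an interval, and let $v$ satisfy \eqref{eq:pole}. Then
$v'=(\Delta\;\;\Gamma)v$ is bounded above and below, so it is analytic at $\mu$. As
$\chi(\mu)\ne0$, the vector $(\Delta^{-1}v',0)$ is analytic too. Subtracting it from
$v$ preserves \eqref{eq:pole} and yields a vector in the kernel of
$(\Delta\;\;\Gamma)$, which is the image of $K$. So, by Lemma~\ref{lem:pole}, $R$ and
$RK$ define the same set $\Phi_\mu(J)$.

For the matrix $RK$ we have $\nu=0$ in that lemma. Hence a row $i\in J$ is released
if and only if some $p\in\R^k$ satisfies $(RK)_J(\mu)\,p\ge0$ and $(RK)_i(\mu)\,p>0$.
This depends only on the signs of the minors of $(RK)(\mu)$, which are constant on
the interval.
\end{proof}

The next lemma replaces the exponents $\mu$ by algebraic numbers, which are then
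handled one at a time.

\begin{lemma}\label{lem:psi}
There are integers $S,N=L^{O(1)}$, a bijection $\theta$ as in
Theorem~\ref{thm:taylor}, and maps $\Psi_\alpha$, $\alpha\in\R$, such that the
members of $\mathcal G$ have size at most $S$ and:
\begin{enumerate}
\item[(a)] $\Phi_\mu=\Psi_{\theta(\mu)}$ for all $\mu$;
\item[(b)] $\Psi_\alpha$ depends only on the signs at $(\alpha,E_N(\alpha))$ of the
polynomials of size at most $S$;
\item[(c)] for algebraic $\alpha$, the set $\Psi_\alpha(J)$ is computable in time
polynomial in $L$ and the size of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minors of $R$ have degree at most $n$ in $X$ and at most $nr$ in $Y$. By
Section~\ref{sec:exp} and Lemma~\ref{lem:pole}, we need only consider modes with
$p=\sum_{j\le M}p_jt^j/j!$, where $M=(n+1)(nr+1)$. The coefficient of $t^l/l!$ in
$\tilde p_i$ is the linear form
\[
\ell_{i,l}(p)=\sum_{j=l}^M\frac{R_i^{(j-l)}(\mu)}{(j-l)!}\,p_j .
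\]
The forms $M!\,\ell_{i,l}$ are the rows of $H(\mu,e^\mu)$, where $H$ is a matrix over
$\Z[X,Y]$ that is computable in polynomial time.

The following procedure computes $\Phi_\mu(J)$. Start with $l_i=M$ for all $i\in J$.
At each stage, let $\mathcal C$ be the cone of all $p$ such that, for every $i\in J$,
\[
\ell_{i,l}(p)=0\ \text{ for }l>l_i,\qquad\text{and}\qquad
\ell_{i,l_i}(p)\ge0\ \text{ if }l_i\ge0 .
\]
As long as there is an $i$ such that $l_i\ge0$ and $\ell_{i,l_i}$ vanishes on
$\mathcal C$, decrease $l_i$ by one for the least such $i$. Then return
$\{i\in J:l_i=-1\}$.

By induction, $\mathcal C$ always contains every $J$-admissible $p$ of degree at most
$M$. So the rows returned are not released. At the end, by taking a sum, we find a
point of $\mathcal C$ at which $\ell_{i,l_i}>0$ for all $i$ with $l_i\ge0$. This point
is $J$-admissible and releases all the other rows. So the procedure is correct.

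The procedure makes polynomially many tests. Each asks whether the rows of
$H(\mu,e^\mu)$ can satisfy certain sign conditions, so its answer depends only on the
signs of the minors of this matrix. Let $S=L^{O(1)}$ bound the sizes of all minors of
$H$ and all members of $\mathcal G$. Take $N$ and $\theta$ from
Theorem~\ref{thm:taylor}. Define $\Psi_\alpha(J)$ to be the result of the same
procedure, run on the matrix $H(\alpha,E_N(\alpha))$. This gives (a) and (b). For
algebraic $\alpha$ the entries of this matrix lie in $\Q(\alpha)$. Each test is the
feasibility of the system $p\in\mathcal C$, $\ell_{i,l_i}(p)\ge1$, so (c) follows from
Theorem~\ref{thm:ab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(iii)]
As $\theta$ is an increasing bijection, there is a successful chain for the maps
$\Phi$ if and only if there is one for the maps $\Psi$. We never need to compute
$\theta$.

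(i) Let $Z$ be the set of real zeros of the functions $G(\alpha,E_N(\alpha))$,
$G\in\mathcal G$. It is the image under $\theta$ of the set of real zeros of the
functions $G(\lambda,e^\lambda)$, and so is finite. Its elements are roots of
explicit non-zero polynomials of size $L^{O(1)}$. They can be computed and sorted in
time $L^{O(k+1)}$. Add to $Z$ a choice of $m$ rational numbers of polynomial size
from each component of $\R\setminus Z$. Starting from $[m]$, apply $\Psi_\alpha$ for
all the resulting points $\alpha$ in decreasing order. Accept if no strict row is
left.

If the algorithm accepts, it has found a successful chain. Conversely, take a
successful chain of length at most $m$. By Lemma~\ref{lem:constant}, its members
outside $Z$ can be moved to the chosen rational points in the same components, in the
same order, without changing the outcome. Inserting the remaining points can only
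shrink the outcome, so the algorithm accepts. By Lemma~\ref{lem:psi}(c) the total
time is $L^{O(k+1)}$.

For the system $\dot x=0$, with $\UU=\R^k$, the problem asks whether $\PP$ is
non-empty. This is \PTIME-hard~\cite{DLR}.

(ii) Reject if $\UU$ is empty. The only strict row is $z$. Since $\dot z=0$, an
admissible mode of exponent $\mu\ne0$ has $z=0$. So the row $z$ can be released only
at $\mu=0$, and negative exponents can be deleted from any successful chain.

Let $\mu>0$, let $J$ contain the rows that come from $\UU$, and consider a
$J$-admissible mode of exponent $\mu$. If its $u$-component were non-zero, the leading
coefficient of that component would lie in the recession cone of $\UU$, which is
$\{0\}$. So $u=0$, and the rows that come from $\UU$ are not released. If the mode is
non-zero, the leading coefficient of its $(z,x)$-component lies in the kernel of
$\Delta(\mu)$, so $\chi(\mu)=0$. Also $\chi(0)=0$. Hence, if there is a successful
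chain, there is one that consists of zeros of $\chi$. It therefore suffices to apply
$\Psi_\alpha$ at the real zeros of $\chi(\alpha,E_N(\alpha))$, in decreasing order.
This takes polynomial time.

(iii) Let $Z'$ be the set of real zeros of the functions $G(\alpha,E_N(\alpha))$,
where $G$ ranges over all non-zero polynomials of size at most $S$. It is a finite set
of algebraic numbers of polynomial size. By root separation, each component of
$\R\setminus Z'$ contains $m$ rational numbers of polynomial size. By
Lemma~\ref{lem:psi}(b), $\Psi_\alpha$ is constant on each component. So a positive
instance has a successful chain of at most $m$ algebraic numbers of polynomial size.
By Lemma~\ref{lem:psi}(c), such a chain can be verified in polynomial time.
\end{proof}

\subsection{Lower Bounds}

We reduce from the problem of deciding whether a graph with vertices $0,\dots,V$ has a
clique of size $\kappa$. This problem is \NP-hard. Under the Exponential Time
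Hypothesis it cannot be solved in time $f(\kappa)V^{o(\kappa)}$ for any computable
$f$~\cite{CHKX}. Encoding a discrete choice by making the projection of a polytope
touch a parabola is an idea from nonconvex quadratic programming~\cite{PV,Mat}. We
need a version that uses only $O(\kappa)$ variables.

\begin{proposition}\label{prop:parabola}
From the graph and $\kappa$ one can compute in polynomial time a compact polytope
$\QQ\subseteq\R^{3\kappa}$ and linear forms $\rho,\sigma$ such that $0\le\rho\le2V$
and $\sigma\ge\rho^2$ on $\QQ$. Moreover, $\sigma=\rho^2$ at some point of $\QQ$ if
and only if the graph has a clique of size $\kappa$.
\end{proposition}

\begin{proof}
We may assume that $V\ge1$ and $\kappa\le V+1$. The coordinates are $a_i,b_i,c_i$ for
$1\le i\le\kappa$. Put $\varepsilon=1/(32V)$ and $\rho_0=\sigma_0=0$, and define
\[
\rho_i=a_i+\varepsilon\rho_{i-1},\qquad
\sigma_i=b_i+2\varepsilon c_i+\varepsilon^2\sigma_{i-1},\qquad
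D_i(v)=b_i-2va_i+v^2 .
\]
Let $\rho=\rho_\kappa$ and $\sigma=\sigma_\kappa$. With $v,v'$ ranging over the
vertices, $\QQ$ is defined by
\begin{gather}
0\le a_i\le V,\qquad (2v+1)a_i-v(v+1)\le b_i\le V^2,\label{eq:q1}\\
|c_i-v\rho_{i-1}|\le2V\,D_i(v),\label{eq:q2}\\
D_i(v)+D_j(v')\ge1\quad\text{if $i<j$ and $v,v'$ are equal or non-adjacent.}\label{eq:q3}
\end{gather}
This polytope is compact, and $0\le\rho_i\le2V$ on it.

Take a point of $\QQ$, put $\delta_i=b_i-a_i^2$, and let $v$ be an integer nearest to
$a_i$. By \eqref{eq:q1} we have $\delta_i\ge\phi(1-\phi)$, where $\phi$ is the
fractional part of $a_i$. So $|a_i-v|\le2\delta_i$ and
$D_i(v)=(a_i-v)^2+\delta_i\le2\delta_i$. By \eqref{eq:q2},
$|c_i-a_i\rho_{i-1}|\le8V\delta_i$. Therefore
\[
\sigma_i-\rho_i^2
=\delta_i+2\varepsilon(c_i-a_i\rho_{i-1})+\varepsilon^2(\sigma_{i-1}-\rho_{i-1}^2)
\ge\tfrac12\delta_i+\varepsilon^2(\sigma_{i-1}-\rho_{i-1}^2).
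\]
It follows that $\sigma\ge\rho^2$, and that equality forces every $\delta_i$ to be
zero. In that case the $a_i$ are integers and $D_i(v)=(a_i-v)^2$, so by \eqref{eq:q3}
they form a clique. Conversely, given a clique $a_1,\dots,a_\kappa$, put $b_i=a_i^2$
and $c_i=a_i\rho_{i-1}$. This point satisfies \eqref{eq:q1}--\eqref{eq:q3} and
$\sigma=\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $k=3\kappa$. Put $\gamma=0$ in case (a) and $\gamma=2V$ in case (b). The state is
$(x_0,x_1,\xi)\in\R\times\R\times\R^k$, and the system is
\[
\dot x_0=x_1-\gamma x_0,\qquad \dot x_1=\sigma(\xi)-\gamma x_1,\qquad \dot\xi=u .
\]
The polytope $\PP$ is given by $\xi\in x_0\QQ$ and $x_1=\rho(\xi)$, together with
$x_0\ge1$ in case (a) and $0<x_0\le1$ in case (b).

If there is a clique, choose $\xi^*\in\QQ$ with $\sigma(\xi^*)=\rho(\xi^*)^2$. For
every $\eta>0$, the function
\[
\eta\,e^{(\rho(\xi^*)-\gamma)t}\,\bigl(1,\rho(\xi^*),\xi^*\bigr)
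\]
solves the system, with $u=\dot\xi$. In case (a) the exponent is nonnegative, and
$\eta=1$ gives a trapped trajectory. In case (b) the exponent is nonpositive, and a
small $\eta$ gives a trapped trajectory with input in $[-1,1]^k$.

If there is no clique, then by compactness there is $c>0$ with $\sigma-\rho^2\ge c$ on
$\QQ$. Along a trapped trajectory we would have, almost everywhere,
\[
\frac{d}{dt}\,\frac{x_1}{x_0}=\sigma(\xi/x_0)-\rho(\xi/x_0)^2\ge c .
\]
This is impossible, because $x_1/x_0=\rho(\xi/x_0)\le2V$. The reduction takes
polynomial time and has $k=3\kappa$, so both lower bounds follow.
\end{proof}

\section{Conclusion}

The Polytope Escape Problem of~\cite{OSW} is \PTIME-complete. Delays do not raise its
complexity, although they bring in infinitely many, generally transcendental,
characteristic roots. Inputs do raise it: the problem becomes \NP-complete and, under
the Exponential Time Hypothesis, the exponent of the running time must grow linearly
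with their number. In all cases, if any trajectory is trapped, then so is a finite sum
of modes with real exponents.

Our complexity bounds assume that the delays are multiples of a common step and that
all the multiples up to the largest are listed. Arbitrary rational delays written in
binary can be put in this form at exponential cost. That version of the problem is
therefore decidable, but we do not know its exact complexity.
Theorem~\ref{thm:structure} also holds for incommensurable delays, such as $1$ and
$\sqrt2$. There our method would require deciding sign conditions on polynomials in
$\lambda$, $e^\lambda$, and $e^{\sqrt2\lambda}$, and we leave decidability open.

\begin{thebibliography}{99}

\bibitem{AMW} M.~Achatz, S.~McCallum, and V.~Weispfenning.
Deciding polynomial-exponential problems. In \emph{ISSAC}, 2008.

\bibitem{AB} I.~Adler and P.~A. Beling.
Polynomial algorithms for linear programming over the algebraic numbers.
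\emph{Algorithmica}, 12:436--457, 1994.

\bibitem{AG} O.~Arino and I.~Gy\H{o}ri.
Necessary and sufficient condition for oscillation of a neutral differential system
with several delays. \emph{J. Differential Equations}, 81:98--105, 1989.

\bibitem{BJS} M.~L. Barbagallo, G.~Jeronimo, and J.~Sabia.
Decision problem for a class of univariate Pfaffian functions.
arXiv:1905.10882, 2019.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{Bel} P.~A. Beling.
Exact algorithms for linear programming over algebraic extensions.
\emph{Algorithmica}, 31:459--478, 2001.

\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\emph{Oriented Matroids}. Cambridge University Press, 2nd edition, 1999.

\bibitem{Bra} M.~Braverman.
Termination of integer linear programs. In \emph{CAV}, 2006.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
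Strong computational lower bounds via parameterized complexity.
\emph{J. Comput. Syst. Sci.}, 72:1346--1367, 2006.

\bibitem{DC} J.~D'Costa.
Eventual nonnegativity of a matrix is in P. arXiv:2609.23839, 2026.

\bibitem{DLOW} J.~D'Costa, E.~Lefaucheux, J.~Ouaknine, and J.~Worrell.
How fast can you escape a compact polytope? In \emph{STACS}, 2020.

\bibitem{DLR} D.~Dobkin, R.~J. Lipton, and S.~Reiss.
Linear programming is log-space hard for P.
\emph{Inf. Process. Lett.}, 8:96--97, 1979.

\bibitem{GL} I.~Gy\H{o}ri and G.~Ladas.
\emph{Oscillation Theory of Delay Differential Equations}.
Oxford University Press, 1991.

\bibitem{KOW} T.~Karimov, J.~Ouaknine, and J.~Worrell.
Termination is decidable for linear constraint loops over the reals.
arXiv:2612.11770, 2026.

\bibitem{Mat} T.~Matsui.
NP-hardness of linear multiplicative programming and related problems.
\emph{J. Global Optim.}, 9:113--119, 1996.

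\bibitem{NW} Yu.~Nesterenko and M.~Waldschmidt.
On the approximation of the values of exponential function and logarithm by algebraic
numbers. \emph{Mat. Zapiski}, 2:23--42, 1996. English version: arXiv:math/0002047.

\bibitem{OSW} J.~Ouaknine, J.~Sousa-Pinto, and J.~Worrell.
On the Polytope Escape Problem for continuous linear dynamical systems.
In \emph{HSCC}, 2017. arXiv:1507.03166.

\bibitem{PV} P.~M. Pardalos and S.~A. Vavasis.
Quadratic programming with one negative eigenvalue is NP-hard.
\emph{J. Global Optim.}, 1:15--22, 1991.

\bibitem{Sch} A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Tiw} A.~Tiwari.
Termination of linear programs. In \emph{CAV}, 2004.

\bibitem{ZZG} Y.~Zhao, T.~Zhao, and T.~Gan.
On the termination of linear constraint loops. arXiv:2612.20477, 2026.

\end{thebibliography}

\end{document}
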